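\documentclass[10pt, twoside]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}_A^{\#}}
\newcommand{\one}{\underline{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Frobenius extensions in monoidal categories]
{A direct proof of the Nakayama criterion for Frobenius algebra extensions in monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monoidal category, Frobenius extension, separable algebra, Nakayama automorphism, wreath}
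\subjclass[2020]{Primary 18M05; Secondary 16L60, 16H05}

\begin{abstract}
Let $R$ be a separable Frobenius algebra in a monoidal category. Bulacu and Torrecillas proved that an algebra extension $i:R\to S$ is Frobenius exactly when $S$ has a Frobenius form compatible with that of $R$, and that in a sovereign category compatibility means that $i$ intertwines the Nakayama automorphisms. We give a short proof, which starts from the definitions and needs neither duals of bimodules nor Frobenius monoidal functors. Compatibility says that the two transposes of $i$ coincide. Their common value is the Frobenius morphism of the extension, and it carries the Casimir morphism of $S$ to that of $R$. We also give brief proofs of the accompanying characterizations for separable extensions and for wreaths.
\end{abstract}
\maketitle

\section{Introduction}
Frobenius extensions of rings go back to Kasch, see \cite{kasch}. The composite of two such extensions is again Frobenius, and Pareigis \cite{par} studied to what extent one factor can be cancelled. Over a field, the answer involves the Nakayama automorphisms. If $R\subseteq S$ are Frobenius algebras and $S$ is projective over $R$, then the extension is Frobenius up to a twist by these automorphisms. Results of this type are due to Fischman, Montgomery and Schneider \cite{fms} and, for graded superrings, to Pike and Savage \cite{pike} and Poon and Savage \cite{poon}.

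In a monoidal category one has neither elements nor projective bases, and tensor factors cannot be permuted. Bulacu and Torrecillas \cite[Theorems 5.10 and 5.11]{bt} nevertheless obtained a complete criterion when $R$ is separable and Frobenius. An extension $i:R\to S$ is then Frobenius if and only if $S$ has a Frobenius pair satisfying one compatibility relation. In a sovereign category this relation reads $\Nc_Si=i\Nc_R$, where $\Nc$ is the Nakayama automorphism of \cite{fs}.

Their proof, the only one known to us in this generality, goes through duality in the category ${}_R\Cc_R$ of $R$-bimodules. For one implication they show that the forgetful functor ${}_R\Cc_R\to\Cc$ is Frobenius monoidal and apply \cite{dp}. For the other they adapt a method of Yamagami \cite{yam}: they make the dual ${}^*S$ into an $R$-bimodule, prove that it is a dual in ${}_R\Cc_R$, compare its two $S$-module structures, and invoke the description of Frobenius algebras by self-duality. A further diagrammatic computation gives the sovereign case.

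The aim of this paper is to prove the same theorems without these steps. A Frobenius form on $R$ and a form on $S$ give $i$ a left and a right transpose $S\to R$. One is left $R$-linear, the other is right $R$-linear, and the compatibility relation says that they are equal. If $E$ is their common value, and $e$, $f$ are the Casimir morphisms of $R$, $S$, then the zigzag identities give
\[
(S\ot E)f=(i\ot R)e,\qquad (E\ot S)f=(R\ot i)e.
\]
These two equalities reduce the axioms of a Frobenius extension to the separability of $R$, in one line each. The Nakayama form of the criterion then follows because the duality functor is faithful.

The morphisms we use are not new. The transpose of $i$ is the usual relative trace of the ring-theoretic papers quoted above, and it also occurs in work on Frobenius subalgebra objects, see \cite[Section 8]{agp}. The easy implication is the classical transitivity argument. It is written with the morphism $j_e$ of Section~\ref{se:prel}, which comes from \cite{sz} and \cite[Theorem 5.4]{bt}. The morphism $\alpha$ below is that of \cite[Proposition 4.9]{bt}, and it is inserted into a coevaluation in \cite[Proposition 5.8]{bt}. Our contribution is the verification through the two transposes, which removes the need for the surrounding theory. No result of \cite{bt} is assumed.

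Section~\ref{se:prel} contains the definitions. In Section~\ref{se:sep} we recover the separable criterion of \cite{bt}, without its hypothesis on the unit object, and the interpretation of extensions in ${}_R\Cc_R$. The main results, Theorems~\ref{th:main} and~\ref{th:sov}, are proved in Section~\ref{se:main}, which depends on Section~\ref{se:prel} only. Section~\ref{se:wr} deals with wreaths. The functorial characterizations in \cite[Section 3]{bt} and the list of equivalent definitions in \cite[Theorem 5.1]{bt} are neither used nor reproved.

\section{Preliminaries}\label{se:prel}
Throughout, $\Cc$ is a monoidal category with unit $\one$, which we may take to be strict. We assume that $\Cc$ has coequalizers and that every object $X$ is coflat, that is, $X\ot-$ and $-\ot X$ preserve them. The identity of $X$ is written $X$. Composition is written as juxtaposition and binds more tightly than $\ot$. A few formulas are accompanied by their meaning for vector spaces, with $e=e^1\ot e^2$. These are reading aids and play no part in the proofs.

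\subsection{Frobenius and separable algebras}
Let $(A,m_A,\eta_A)$ be an algebra in $\Cc$, and $M$ an $A$-bimodule with left action $\mu$ and right action $\nu$. We call $z:\one\to M$ \emph{$A$-central} if $\mu(A\ot z)=\nu(z\ot A)$. If $z$ is $A$-central and $g:M\to M'$ is $A$-bilinear, then $gz$ is $A$-central. We give $A\ot A$ the outer actions.

The algebra $A$ is \emph{separable} if it has a \emph{separability morphism}, that is, an $A$-central $p:\one\to A\ot A$ with $m_Ap=\eta_A$. It is \emph{Frobenius} if it has a \emph{Frobenius pair} $(\vartheta,e)$. This consists of a form $\vartheta:A\to\one$ and an $A$-central $e:\one\to A\ot A$, the Casimir morphism, such that
\[
(\vartheta\ot A)e=\eta_A=(A\ot\vartheta)e.
\]
Put $b_A=\vartheta m_A$. Applying $\vartheta\ot A$ and $A\ot\vartheta$ to the centrality relation for $e$ gives the zigzag identities
\begin{equation}\label{eq:zig}
(b_A\ot A)(A\ot e)=A=(A\ot b_A)(e\ot A).
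\end{equation}

\subsection{Algebra extensions}
An \emph{algebra extension} is an algebra morphism $i:R\to S$. The algebra $R$ acts on $S$ by $\lambda=m_S(i\ot S)$ and $\rho=m_S(S\ot i)$. Let $q:S\ot S\to S\ot_RS$ be the coequalizer of $\rho\ot S$ and $S\ot\lambda$. A morphism $g$ that coequalizes this pair is called \emph{balanced}, and we write $g=[g]q$. By coflatness, $S\ot_RS$ is an $S$-bimodule, $q$ is $S$-bilinear, and $[g]$ is $S$-bilinear whenever $g$ is. The following is \cite[Definition 4.5]{bt}.

\begin{definition}
The extension $i$ is \emph{Frobenius} if there are an $R$-bilinear $E:S\to R$ and an $S$-central $c:\one\to S\ot_RS$ such that
\begin{equation}\label{eq:ext}
[\lambda(E\ot S)]c=\eta_S=[\rho(S\ot E)]c.
\end{equation}
Then $(E,c)$ is a \emph{Frobenius pair} for $i$. The extension is \emph{separable} if there is an $S$-central $c:\one\to S\ot_RS$ with $[m_S]c=\eta_S$.
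\end{definition}

For an $R$-central $z:\one\to R\ot R$, put
\[
j_z=(\rho\ot\lambda)(S\ot z\ot S):S\ot S\to S\ot S
\qquad (x\ot y\mapsto xz^1\ot z^2y).
\]
This morphism is $S$-bilinear by associativity, and balanced because $z$ is central. Hence $[j_z]c$ is $S$-central whenever $c:\one\to S\ot_RS$ is.

\section{Separable extensions and algebras in categories of bimodules}\label{se:sep}
The first statement is \cite[Corollary 4.8]{bt}, where $\one$ is required to be projective or a left $\ot$-generator. Neither condition is needed.

\begin{proposition}
If $R$ is separable, then an extension $i:R\to S$ is separable if and only if $S$ is a separable algebra.
\end{proposition}
\begin{proof}
If $g$ is a separability morphism for $S$, take $c=qg$. Conversely, let $c$ be $S$-central with $[m_S]c=\eta_S$, and let $p$ be a separability morphism for $R$. From $m_Rp=\eta_R$ we get $m_Sj_p=m_S$, so $[j_p]c$ is a separability morphism for $S$.
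\end{proof}

Under our standing assumptions $({}_R\Cc_R,\ot_R,R)$ is a monoidal category, and $(S,[m_S],i)$ is an algebra in it. The next statement, cf.\ \cite[Proposition 4.7]{bt}, will be needed only for wreaths.

\begin{proposition}\label{pr:bim}
An extension $i:R\to S$ is Frobenius (separable) if and only if the algebra $S$ in ${}_R\Cc_R$ is Frobenius (separable).
\end{proposition}
\begin{proof}
The rule $c=u\eta_R$ matches $R$-bilinear morphisms $u:R\to S\ot_RS$ bijectively with $R$-central morphisms $c$, and the latter include the $S$-central ones. The isomorphisms $S\to S\ot_RR$ and $S\to R\ot_RS$ insert $\eta_R$. So the centrality relation for $u$ in ${}_R\Cc_R$ is the $S$-centrality relation for $c$ in $\Cc$. The remaining axioms in ${}_R\Cc_R$ are $[\lambda(E\ot S)]u=i=[\rho(S\ot E)]u$, respectively $[m_S]u=i$. These are equalities of $R$-linear morphisms with source $R$, so they hold if and only if they hold after composition with $\eta_R$.
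\end{proof}

\section{Frobenius extensions of a separable Frobenius algebra}\label{se:main}
Fix an extension $i:R\to S$ and a Frobenius pair $(\vartheta,e)$ for $R$. A form $\theta:S\to\one$ defines two \emph{transposes} $E_l,E_r:S\to R$ of $i$, namely
\begin{align*}
E_l&=(R\ot\theta\lambda)(e\ot S)&&(s\mapsto e^1\theta(e^2s)),\\
E_r&=(\theta\rho\ot R)(S\ot e)&&(s\mapsto \theta(se^1)e^2).
\end{align*}
By \eqref{eq:zig}, they are the unique solutions of the respective equations
\begin{equation}\label{eq:tr}
b_R(R\ot E_l)=\theta\lambda,\qquad b_R(E_r\ot R)=\theta\rho.
\end{equation}
We call $\theta$ \emph{compatible} if it satisfies the relation of \cite[Theorem 5.10]{bt},
\begin{equation}\label{eq:comp}
\theta m_S(S\ot i)=\vartheta m_R\bigl(R\ot\theta m_S(i\ot S)\ot R\bigr)(e\ot S\ot R).
\end{equation}
The left side is $\theta\rho$ and the right side is $b_R(E_l\ot R)$. Thus \emph{$\theta$ is compatible if and only if $E_l=E_r$.}

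\begin{lemma}\label{le:tr}
The rule $E\mapsto\vartheta E$ is a bijection from the $R$-bilinear morphisms $S\to R$ onto the compatible forms. Its inverse is $\theta\mapsto E_l=E_r$.
\end{lemma}
\begin{proof}
If $E$ is bilinear and $\theta=\vartheta E$, then $E$ solves both equations \eqref{eq:tr}, so $E_l=E=E_r$. Now let $\theta$ be any form. Composing the first equation in \eqref{eq:tr} with $\eta_R\ot S$ gives $\vartheta E_l=\theta$. Since $e$ is central,
\begin{align*}
E_l\lambda&=(R\ot\theta\lambda)\bigl((R\ot m_R)(e\ot R)\ot S\bigr)\\
&=(R\ot\theta\lambda)\bigl((m_R\ot R)(R\ot e)\ot S\bigr)=m_R(R\ot E_l).
\end{align*}
So $E_l$ is left $R$-linear, and by the mirror computation $E_r$ is right $R$-linear. When they are equal, their common value is bilinear.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $R$ be a separable algebra with a Frobenius pair $(\vartheta,e)$. An extension $i:R\to S$ is Frobenius if and only if $S$ has a Frobenius pair $(\theta,f)$ satisfying \eqref{eq:comp}.
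\end{theorem}
\begin{proof}
Let $(E,c)$ be a Frobenius pair for $i$. Put $\theta=\vartheta E$ and $f=[j_e]c$. Then $f$ is $S$-central, and by Lemma~\ref{le:tr} the form $\theta$ is compatible, with $E_l=E_r=E$. The definitions of the transposes give
\[
(\theta\ot S)j_e=\lambda(E_r\ot S),\qquad (S\ot\theta)j_e=\rho(S\ot E_l).
\]
So \eqref{eq:ext} says that $(\theta\ot S)f=\eta_S=(S\ot\theta)f$.

Conversely, let $(\theta,f)$ be a Frobenius pair for $S$ with $\theta$ compatible, and put $b_S=\theta m_S$. By Lemma~\ref{le:tr}, $E=E_l=E_r$ is $R$-bilinear. The zigzag identities for $S$ give
\begin{equation}\label{eq:key}
\begin{aligned}
(S\ot E_r)f&=\bigl((S\ot b_S)(f\ot S)\ot R\bigr)(i\ot R)e=(i\ot R)e,\\
(E_l\ot S)f&=\bigl(R\ot(b_S\ot S)(S\ot f)\bigr)(R\ot i)e=(R\ot i)e.
\end{aligned}
\end{equation}
Let $p$ be a separability morphism for $R$ and put $\alpha=(R\ot\vartheta)p:\one\to R$. Denote right multiplication by $\alpha$ on $R$ and on $S$ by $a_R=m_R(R\ot\alpha)$ and $a_S=\rho(S\ot\alpha)$. As $i$ and $E$ are right $R$-linear, $a_Si=ia_R$ and $Ea_S=a_RE$. As $p$ is central, $a_R=(R\ot b_R)(p\ot R)$, and so $(a_R\ot R)e=p$ by \eqref{eq:zig}. Define
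\[
c=q(a_S\ot S)f\qquad (c=f^1\alpha\ot_Rf^2).
\]
It is $S$-central, because $q$ and $a_S\ot S$ are $S$-bilinear. Finally, by \eqref{eq:key},
\begin{align*}
[\rho(S\ot E)]c&=\rho(a_S\ot E)f=\rho(ia_R\ot R)e=im_Rp=\eta_S,\\
[\lambda(E\ot S)]c&=\lambda(a_RE\ot S)f=\lambda(a_R\ot i)e=im_Rp=\eta_S.
\end{align*}
Hence $(E,c)$ is a Frobenius pair for $i$.
\end{proof}

Suppose now that $\Cc$ is sovereign. Thus every object $X$ has a left and a right dual, and the two duality functors coincide. We write $\widehat X$ for the common dual, with evaluations $\ev_X:\widehat X\ot X\to\one$ and $\ev'_X:X\ot\widehat X\to\one$. A morphism with target $\widehat X$ is determined by its pairing with $X$ under either evaluation. The dual $\widehat u$ of $u:X\to Y$ determines $u$, and it satisfies
\begin{equation}\label{eq:dual}
\ev_X(\widehat u\ot X)=\ev_Y(\widehat Y\ot u),\qquad
\ev'_X(X\ot\widehat u)=\ev'_Y(u\ot\widehat Y).
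\end{equation}
By \eqref{eq:zig}, an algebra $A$ with a Frobenius pair is its own left and right dual. Uniqueness of duals gives isomorphisms $\Psi_A,\Phi_A:A\to\widehat A$ such that
\[
\ev_A(\Psi_A\ot A)=b_A=\ev'_A(A\ot\Phi_A).
\]
The \emph{Nakayama automorphism} is $\Nc_A=\Psi_A^{-1}\Phi_A$. Since $\Psi_A^{-1}=(\ev_A\ot A)(\widehat A\ot e)$, where $e$ is the Casimir morphism of $A$, this is the morphism used in \cite{bt}.

\begin{theorem}\label{th:sov}
Let $\Cc$ be sovereign, and let $R$ be a separable algebra with a Frobenius pair $(\vartheta,e)$. An extension $i:R\to S$ is Frobenius if and only if $S$ has a Frobenius pair for which $\Nc_Si=i\Nc_R$.
\end{theorem}
\begin{proof}
Let $(\theta,f)$ be any Frobenius pair for $S$. By \eqref{eq:tr} and \eqref{eq:dual},
\begin{align*}
\ev_S(\Psi_Si\ot S)&=\theta\lambda=\ev_R(\Psi_R\ot E_l)=\ev_S(\widehat{E_l}\Psi_R\ot S),\\
\ev'_S(S\ot\Phi_Si)&=\theta\rho=\ev'_R(E_r\ot\Phi_R)=\ev'_S(S\ot\widehat{E_r}\Phi_R).
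\end{align*}
Hence $\Psi_Si=\widehat{E_l}\Psi_R$ and $\Phi_Si=\widehat{E_r}\Phi_R$, and therefore
\[
i\Nc_R=\Psi_S^{-1}\widehat{E_l}\Phi_R,\qquad
\Nc_Si=\Psi_S^{-1}\widehat{E_r}\Phi_R.
\]
So $\Nc_Si=i\Nc_R$ if and only if $E_l=E_r$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}
(1) In both theorems the Frobenius pair of $R$ is arbitrary; we do not assume $m_Re=\eta_R$. The pair of $S$ has to be chosen, as it is in the proof in \cite{bt}. For instance, let $i$ be the identity of a matrix algebra, $\vartheta=\mathrm{tr}$, and $\theta(s)=\mathrm{tr}(us)$ with $u$ invertible and not central. Then $E_l(s)=su$ and $E_r(s)=us$, so this Frobenius form is not compatible.

(2) Separability is used only in the construction of $c$, and it cannot be omitted. For a field $k$, consider the quotient map $i:k[x]/(x^2)\to k$. Both algebras are Frobenius with trivial Nakayama automorphism. But every bilinear $E$ has image in $(x)$, so $iE=0$ and \eqref{eq:ext} fails.
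\end{remark}

\section{Applications to wreaths}\label{se:wr}
We finish with the equivalence between Frobenius (separable) wreaths and Frobenius (separable) extensions, obtained by computation in \cite[Theorems 6.6 and 6.7]{bt}. It follows from the known interpretation of wreaths by bimodules that are free on one side; compare \cite{ls, elk, bc}. We include the proof of the form of it that we need.

Let $(A,m,\eta)$ be an algebra in $\Cc$. For $u:X\to A\ot Y$ put $\ov u=(m\ot Y)(A\ot u)$. This is the unique left $A$-linear morphism with $\ov u(\eta\ot X)=u$. An object of the monoidal category $\Tc=EM(\Cc)(A)$ is an object $X$ of $\Cc$ with a morphism $\psi_X:X\ot A\to A\ot X$ such that
\[
\psi_X(X\ot m)=\ov{\psi_X}(\psi_X\ot A),\qquad \psi_X(X\ot\eta)=\eta\ot X.
\]
A morphism from $X$ to $X'$ is a $u:X\to A\ot X'$ with $\ov u\psi_X=\ov{\psi_{X'}}(u\ot A)$. The composite of $u$ followed by $u'$ is $\ov{u'}u$. The unit object is $(\one,A)$. The tensor product of $X$ and $Y$ is $X\ot Y$ with $\psi_{X\ot Y}=(\psi_X\ot Y)(X\ot\psi_Y)$. That of $u$ and a morphism $v$ from $Y$ to $Y'$ is $u\boxtimes v=(\ov u\psi_X\ot Y')(X\ot v)$.

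\begin{lemma}\label{le:J}
Let $JX=A\ot X$, with left action $m\ot X$ and right action $\ov{\psi_X}$, and let $Ju=\ov u$. Then $J:\Tc\to{}_A\Cc_A$ is a fully faithful strong monoidal functor.
\end{lemma}
\begin{proof}
Left linear morphisms out of $A\ot Z$ are equal if they agree on $\eta\ot Z$. Hence the conditions on $\psi_X$ say that $JX$ is a bimodule, the condition on $u$ says that $\ov u$ is right linear, and $J$ is a fully faithful functor. Also $J\one=A$.

The morphism $\ov{\psi_X}\ot Y$ induces the canonical left linear isomorphism $\phi:JX\ot_A(A\ot Y)\to A\ot X\ot Y$, whose inverse inserts $\eta$. Thus left linear morphisms out of $JX\ot_AJY$, or out of $(JX\ot_AJY)\ot A$, can be compared after restriction along $\eta\ot X\ot\eta\ot Y$. Under this restriction, the right action followed by $\phi$ becomes $(\psi_X\ot Y)(X\ot\psi_Y)=\psi_{X\ot Y}$, so $\phi$ is right linear. The morphism $\phi(Ju\ot_AJv)$ becomes $(\ov{\psi_{X'}}\ot Y')(u\ot v)=u\boxtimes v$, so $\phi$ is natural. In the same way, both sides of the associativity axiom restrict to $\eta\ot X\ot Y\ot Z$, and both sides of each unit axiom restrict to $\eta\ot X$.
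\end{proof}

A \emph{wreath} is an algebra $(X,\zeta,\sigma)$ in $\Tc$, and it is called Frobenius or separable when this algebra is so. Its \emph{wreath product} $A\#X$ is $A\ot X$ with multiplication $\ov\zeta(\ov{\psi_X}\ot X)$ and unit $\sigma$. Its canonical extension is $\iota=\ov\sigma:A\to A\#X$. These formulas say that the algebra $JX$ in ${}_A\Cc_A$ is the one defined by $\iota$.

\begin{theorem}
A wreath is Frobenius (separable) if and only if its canonical extension $\iota$ is Frobenius (separable). If $A$ is separable and has a given Frobenius pair, then the wreath is Frobenius if and only if $A\#X$ has a Frobenius pair with compatible form. For sovereign $\Cc$, compatibility means $\Nc_{A\#X}\,\iota=\iota\,\Nc_A$.
\end{theorem}
\begin{proof}
Frobenius pairs and separability morphisms are morphisms between tensor powers of an algebra, subject to equations built from composition and tensor product. By Lemma~\ref{le:J}, those of $X$ correspond bijectively to those of $JX$. Now apply Proposition~\ref{pr:bim} and Theorems~\ref{th:main} and~\ref{th:sov}.
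\end{proof}

This also covers a wreath on a $0$-cell $U$ of a $2$-category $\mathcal K$, when $\mathcal K(U,U)$ has coequalizers and its objects are coflat. It suffices to take $\Cc=\mathcal K(U,U)$ with $X\ot Y=Y\circ X$.

\begin{thebibliography}{99}
\bibitem{agp} T. A. Azzouz, M. Ghosh and S. Palcoux, Local Ocneanu rigidity for separable algebra objects, arXiv:2609.10440.

\bibitem{bc} D. Bulacu and S. Caenepeel, Monoidal ring and coring structures obtained from wreaths and cowreaths, arXiv:1302.5626.

\bibitem{bt} D. Bulacu and B. Torrecillas, On Frobenius and separable algebra extensions in monoidal categories. Applications to wreaths, arXiv:1303.0802. Statement numbers refer to the arXiv text.

\bibitem{dp} B. Day and C. Pastro, Note on Frobenius monoidal functors, \emph{New York J. Math.} \textbf{14} (2008), 733--742.

\bibitem{elk} L. El Kaoutit, Compatibility condition between ring and coring, arXiv:math/0701652.

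\bibitem{fms} D. Fischman, S. Montgomery and H.-J. Schneider, Frobenius extensions of subalgebras of Hopf algebras, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 4857--4895.

\bibitem{fs} J. Fuchs and C. Stigner, On Frobenius algebras in rigid monoidal categories, arXiv:0901.4886.

\bibitem{kasch} F. Kasch, Projektive Frobenius-Erweiterungen, \emph{Sitzungsber. Heidelberger Akad. Wiss. Math.-Natur. Kl.} (1960/61), 4. Abhandlung.

\bibitem{ls} S. Lack and R. Street, The formal theory of monads II, \emph{J. Pure Appl. Algebra} \textbf{175} (2002), 243--265.

\bibitem{par} B. Pareigis, Einige Bemerkungen \"uber Frobenius-Erweiterungen, \emph{Math. Ann.} \textbf{153} (1964), 1--13.

\bibitem{pike} J. Pike and A. Savage, Twisted Frobenius extensions of graded superrings, arXiv:1502.00590.

\bibitem{poon} E. Poon and A. Savage, Nested Frobenius extensions of graded superrings, arXiv:1604.08788.

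\bibitem{sz} K. Szlach\'anyi, Adjointable monoidal functors and quantum groupoids, in ``Hopf algebras in noncommutative geometry and physics'', Dekker, New York, 2005, 291--307.

\bibitem{yam} S. Yamagami, Frobenius algebras in tensor categories and bimodule extensions, \emph{Fields Inst. Commun.} \textbf{43} (2004), 551--570.
\end{thebibliography}
\end{document}
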